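\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\renewcommand{\thesection}{\Roman{section}.}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}\par\nopagebreak\noindent}
\newcommand{\pf}{\par\smallskip\noindent Proof\par\nopagebreak\noindent}
\newcommand{\st}[1]{\par\smallskip\noindent{\it #1}\ }

\title{The second cohomology of the strange and Cartan type Lie
superalgebras with coefficients in their enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

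\begin{document}
\maketitle

\begin{abstract}
\noindent
Scheunert and Zhang proved that $H^2(L,U(L))$ is trivial for
$L=sl(1|2)\simeq W(2)$, and asked for which simple Lie superalgebras this
holds. The question is settled for all finite-dimensional complex simple Lie
superalgebras which are strange or of Cartan type: the group is trivial if and
only if $L=W(n)$ with $n=2$ or $n\ge6$. For $n\ge6$ the first cohomology
vanishes as well, and $U(W(n))$ has no non-trivial formal deformations. In all
other cases, including $W(3)$, $W(4)$ and $W(5)$, a non-trivial cocycle is
exhibited.
\end{abstract}

\section{Introduction}

The formal deformations \cite{Ge} of the enveloping algebra of a Lie
superalgebra $L$ are governed by $H^2(L,U(L))$, where $U(L)$ carries the
adjoint action. For a semi-simple Lie algebra this group vanishes by complete
reducibility. That argument is not available for most simple Lie
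superalgebras. Scheunert and Zhang \cite{SZ} nevertheless proved the vanishing
for $sl(1|2)$, and raised the problem of finding all simple $L$ for which it
holds. They went on to treat $sl(m|1)$ \cite{SZ2}, and Su and Zhang
\cite{SuZ} treated the type I series $sl(m|n)$ and $osp(2|2n)$.

All these algebras are basic classical. The rest of Kac's list \cite{Ka}
consists of the strange series $spe(n)$, $psq(n)$ ($n\ge3$) and the Cartan type
series $W(n)$ ($n\ge2$), $S(n)$ ($n\ge3$), $\tilde S(n)$ ($n\ge4$ even),
$H(n)$ ($n\ge4$). Their central extensions and their deformations as Lie
superalgebras have been studied (see Refs.~\cite{Fu,Le}), but this concerns
only the terms of degree at most one in $U(L)$. We know of no earlier result
on the higher terms. Casimir operators, which are the main tool of
Ref.~\cite{SZ}, are of no help for $W(n)$, since the center of $U(W(n))$ is
trivial for $n\ge3$ \cite{Sh}. We prove the following.

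\hd{Theorem 1.1}
{\it Let $L$ be a simple Lie superalgebra from one of these six series. Then
$H^2(L,U(L))=0$ if and only if $L=W(n)$ with $n=2$ or $n\ge6$. For $L=W(n)$
with $n\ge6$ we also have $H^1(L,U(L))=0$.}

\medskip
The case $W(2)\simeq sl(1|2)$ is the theorem of Ref.~\cite{SZ}. The cases
$psq(n)$, $H(n)$ and $S(n)$ follow from known cocycles. The other cases
appear to be new.

The paper is arranged as follows. In Sec.~II we fix the notation and reduce
the problem for $W(n)$ to a finite-dimensional one, concerning certain
nilpotent subalgebras $N_x$. Sec.~III contains the non-trivial cocycles. In
Sec.~IV we study the generators, the relations and the first cohomology of
$N_x$. In Sec.~V we treat its second cohomology and complete the proof.
Sec.~VI is a short discussion, and App.~A contains three auxiliary lemmas.

The base field is $\C$. Cochains are defined as in Ref.~\cite{SZ}; in
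particular, a cohomology group comprises its even and its odd part. The word
``generic'' means ``in a suitable non-empty Zariski open set''.

\section{Notation and some basic results}

The adjoint module $U(L)$ is isomorphic to the supersymmetric algebra
$S(L)=\bigoplus_dS^d(L)$, so we may treat each $S^d(L)$ separately. Let $\om$
be a 2-cocycle of parity $\gamma$ with values in a module $M$, and put
$\om'=(-1)^\gamma\om$. For odd $A_0,A_1,A_2$ we have
\begin{equation}\label{cyc}
\sum_{\rm cyclic}\bigl(A_0\cdot\om(A_1,A_2)+\om'(A_0,[A_1,A_2])\bigr)=0 .
\end{equation}
We refer to this equation as {\it the triple} $(A_0,A_1,A_2)$. On odd
arguments, the coboundary of a 1-cochain $\phi$ is
$\pm(A_0\cdot\phi(A_1)+A_1\cdot\phi(A_0))-\phi([A_0,A_1])$. This gives the
following test, in the spirit of Duflo and Serganova \cite{DS}.

\hd{Lemma 2.1}
{\it If $Q$ is odd, $[Q,Q]=0$ and $\om(Q,Q)\notin Q\cdot M$, then $\om$ is not
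a coboundary.}

\medskip
Now let $L=W(n)=\bigoplus_{j=-1}^{n-1}L_j$ be the algebra of derivations of
the Grassmann algebra $\La$ in $\xi_1,\dots,\xi_n$. Thus $L_0=gl(n)$. We put
$L_+=\bigoplus_{j\ge1}L_j$. The elements $e_k=\xi_k\p_k$ span the Cartan
subalgebra $\h$, the $\ep_k$ form the dual basis, and $h_k=\ep_k(h)$. For a
weight $\nu=\sum\nu_k\ep_k$ we write $|\nu|=\sum\nu_k$. A weight used as a
subscript denotes the corresponding weight space. {\it Unless stated
otherwise, different letters denote different indices.} We put
$a_{ij}^m=\xi_i\xi_j\p_m$. The letter $a$ stands for such an element, and
$\al=\ep_i+\ep_j-\ep_m$ for its weight. For $h,h'\in\h$ we have
\begin{equation}\label{br}
\begin{gathered}
{}[\xi_kh,\xi_lh']=\xi_k\xi_l(h_lh'-h'_kh),\qquad
[\xi_mh,a_{ij}^m]=\xi_i\xi_j\tilde h,\quad \tilde h=h+\al(h)e_m,\\
[a_{ij}^m,a_{mk}^l]=\xi_i\xi_j\xi_k\p_l,\qquad
[a_{il}^m,a_{jm}^l]=\xi_i\xi_j(e_l-e_m).
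\end{gathered}
\end{equation}
Moreover, $[\xi_kh,Y]=\beta(h)\xi_kY$ if $Y$ has weight $\beta$ and
$Y(\xi_k)=0$.

We shall often single out the index 1. Let $\La'$, $L'$, $gl'$, $sl'$, $GL'$
be the objects attached to $\xi_2,\dots,\xi_n$. Put $I=e_2+\dots+e_n$ and
$\nu'=\nu-\nu_1\ep_1$. For $X\in gl'$, the operator
$\theta_X=\operatorname{ad}(\xi_1X)$ is given by
\begin{equation}\label{th}
\theta_X(f\p_1)=\pm(fX+X(f)e_1),\qquad
\theta_X(Z+\chi e_1)=\xi_1([X,Z]-\chi X),
\end{equation}
where $f,\chi\in\La'$ and $Z\in L'$. Note that $fX\ne0$ if $f\ne0$ and
$\operatorname{rank}X>\deg f$.

For $x=\sum x_k\ep_k\in\h^*$ and a set $J$ of indices, put
\[
K_J=\{h\in\h\mid x(h)=0,\ h_k=0\text{ for all }k\in J\}.
\]
Let $N_x=N_1\oplus L_2\oplus L_3\oplus\cdots$, where $N_1\subset L_1$ is
spanned by all $a_{ij}^m$ and all $\xi_kK_k$.

\hd{Proposition 2.2}
{\it Let $L=W(n)$, $n\ge4$, and assume the following.\\
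a) For all $x$ outside a closed subset of $\h^*$ of codimension at least $3$,
we have $H^i(N_x,L)_{-\nu}=0$ whenever $i\le1$ and $|\nu|\ge0$.\\
b) For generic $x$ we have $H^2(N_x,L)_{-\nu}=0$ whenever $|\nu|\ge0$ and
$\nu_k\le|\nu|$ for all $k$.\\
Then $H^i(L,S^d(L))=0$ for all $i\le2$ and $d\ge1$.}

\pf
The module $S^d(L)$ is a direct summand of $M=L\otimes S^{d-1}(L)$. By the
Hochschild--Serre spectral sequence \cite{HS} it suffices to show that
$H^i(L,L_0;M)=0$ for $i\le2$. Filter the relative complex by the number of
arguments from $L_{-1}$. Then filter the $L_+$-module $S(L)$ by the powers of
the ideal generated by $L_+$, and $S(L_+)$ by the gradation inherited from
$L$. This reduces our claim to
\begin{equation}\label{red}
\bigl(H^q(L_+,L\otimes S(L/L_+))\otimes T\bigr)^{L_0}=0\quad(q\le2),\qquad
T=C^*(L_{-1},\C)\otimes S(L_+).
\end{equation}
Every weight $\nu$ of $T$ satisfies the inequalities in b), because the
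weights of its generators do.

Put $R=S(L_0)=\C[L_0^*]$. Then $S(L/L_+)=R\otimes\bigwedge L_{-1}$. On this
module $L_j$ acts trivially for $j\ge2$, and $Q\in L_1$ acts by the $R$-linear
derivation $v\mapsto[Q,v]$. Let $F^*$ be the part of
$C^*(L_+,L\otimes S(L/L_+))$ with weights $-\nu$, $|\nu|\ge0$. It is a complex
of free $R$-modules of finite rank. Suppose that $x\in\h^*\subset L_0^*$ has
at least two non-zero coordinates. Then the map $L_1\to L_{-1}^*$,
$Q\mapsto x([Q,\cdot\,])$, is onto with kernel $N_1$. Hence the fibre of
$S(L/L_+)$ at $x$ is coinduced from the trivial $N_x$-module. By Shapiro's
lemma, the fibre of $F^*$ at $x$ computes the spaces $H^*(N_x,L)_{-\nu}$.

Let $\Omega\subset L_0^*$ be the set of points where the fibre of
$0\to F^0\to F^1\to F^2$ is exact. It is open and $GL(n)$-stable, so it
contains every element whose semi-simple part it contains. By a), its
complement has codimension at least 3. Thus $H^0(\Omega,\mathcal O)=R$ and
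$H^1(\Omega,\mathcal O)=0$. Over $\Omega$ the image of $F^1$ is a subbundle
$\mathcal B$ of $F^2$, and we obtain an exact sequence
\[
0\to F^0\to F^1\to H^0(\Omega,\mathcal B)\to0 .
\]
This proves \eqref{red} for $q\le1$. Finally, consider an invariant cocycle in
$F^2\otimes T$. Its value at $x\in\h^*$ has weight zero, so by b) it lies in
$\mathcal B\otimes T$ if $x$ is generic. By invariance and density the same
holds on all of $\Omega$. Hence the cocycle is a coboundary.

\section{Examples of non-trivial cohomology}

\hd{1. The algebras $psq(n)$, $H(n)$ and $S(n)$}
These cases are known \cite{Fu,Le}. The algebra $sq(n)$ is a perfect, hence
non-split, central extension of $psq(n)$. The Poisson bracket defines a
scalar cocycle on $H(n)$ with $\om(\p_1,\p_1)\ne0$. On $S(n)$, the coboundary
of the $W(n)$-valued cochain $X\mapsto\xi_1\cdots\xi_nX$ takes its values in
$S(n)$. Its value at $(\p_1,\p_1)$ is $\pm2\xi_2\cdots\xi_n\p_1$, which does
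not belong to $[\p_1,S(n)]$. Lemma 2.1 applies in the last two cases.

\hd{2. The algebras $spe(n)$}
We show that $H^2(L,S^d(L))\ne0$ for $L=spe(n)$ and $d=\binom{n-1}2$. The
construction is modelled on Sergeev's vector invariants of $spe(n)$ \cite{Se}.

Let $V$ have an even basis $y_i$ and an odd basis $\eta^i$, $1\le i\le n$.
The algebra $L$ is spanned by $sl(n)$ and the odd operators
$u=\sum u^{ij}y_i\,\p/\p\eta^j$ and $v=\sum v_{ij}\eta^i\,\p/\p y_j$, where
$(u^{ij})$ is symmetric and $(v_{ij})$ is skew-symmetric. Take $r=n-2$ copies
$({\bf y}_b,\boldsymbol\eta_b)$ of the variables. The odd polynomials
$G_{bc}={\bf y}_b\cdot\boldsymbol\eta_c-{\bf y}_c\cdot\boldsymbol\eta_b$ are
$L$-invariant. Identifying $\bigwedge^n\C^n$ with $\C$, put
\[
\Gamma=\prod_{b<c}G_{bc},\qquad
p(v)=v\wedge{\bf y}_1\wedge\dots\wedge{\bf y}_r,\qquad F(v)=p(v)^2\,\Gamma .
\]
Clearly $u\cdot F(v)=0$. Up to sign, $v$ replaces ${\bf y}_b$ by the
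contraction $\iota_bv$ of $v$ with $\boldsymbol\eta_b$. We have
$v\wedge\iota_bv=\frac12\iota_b(v\wedge v)$, and the product of $v\wedge v$
with $r-1$ vectors is zero. So the contraction can be moved to these vectors,
and $v\cdot p(v)$ is a constant multiple of
\[
\sum_{b<c}(-1)^{b+c}G_{bc}\;v\wedge v\wedge{\bf y}_1\wedge\cdots
\widehat{\bf y}_b\cdots\widehat{\bf y}_c\cdots\wedge{\bf y}_r .
\]
Since $G_{bc}\Gamma=0$, we obtain $v\cdot F(v)=0$. Therefore
$\om(u+v,u+v)=F(v)$ defines a 2-cocycle relative to $sl(n)$, whose values are
polynomials of degree $r(r+1)=2d$.

Let $\mathcal A$ be the space of supersymmetric bilinear forms on $V$, with
reversed parity, and let $A_0$ be the invariant odd form. Then
$L^*\simeq\mathcal A/\C A_0$. A variable point $A$ of $\mathcal A$ defines $d$
odd second order operators $\Delta_{bc}(A)$, $b\le c$, which contract the
$b$-th with the $c$-th copy. For a polynomial $F$ of degree $2d$ put
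\[
\Psi(F)(A)=\prod_{b\le c}\Delta_{bc}(A)\,F .
\]
The map $\Psi$ is $gl(V)$-invariant. If all $\Delta_{bc}(A_0)$ annihilate $F$,
then $\Psi(F)$ is invariant under translation by $A_0$, and so belongs to
$S^d(L)$. Our $F(v)$ is $SL(r)$-invariant, so it is enough to check this for
$\Delta_{11}(A_0)$. The operators ${\bf y}_b\cdot\p/\p{\bf y}_1$, $b>1$,
annihilate $p(v)$. Hence $\Delta_{11}(A_0)F(v)$ is a multiple of
\[
p(v)^2\sum_{1<b<c}G_{bc}\,\frac{\p^2\Gamma}{\p G_{1b}\,\p G_{1c}}=0 .
\]
Thus $\Psi\circ\om$ is a cocycle with values in $S^d(L)$.

Let $Q$ be the element $v$ whose only non-zero entries are
$v_{n-1,n}=-v_{n,n-1}=1$. It fixes the forms $A$ which involve only the
indices $i\le r$, so restriction to these forms annihilates $Q\cdot S^d(L)$.
The restriction of $\Psi(F(Q))$ is a non-zero multiple of
$\Psi_r(\det({\bf y})^2\Gamma)$, where $\Psi_r$ is the map $\Psi$ in dimension
$r|r$. The polynomial $\det({\bf y})^2\Gamma$ is non-zero and
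$SL(r)$-invariant. By Schur--Weyl duality \cite{Se}, the $SL(r)$-invariants of
degree $2d$ form a simple $gl(r|r)$-module. The map $\Psi_r$ is injective on
it, because it does not annihilate $\det({\bf y})^{r+1}$. Indeed, on
polynomials in ${\bf y}$ the product of the $\Delta_{bc}(A)$ is a non-zero
multiple of $\prod_{i\le j}A(y_i,y_j)\det(\p/\p{\bf y})^{r+1}$. Now Lemma 2.1
applies.

\hd{3. The algebras $\tilde S(n)$}
We show that $H^2(L,S^{n-1}(L))\ne0$. Here $L$ consists of the vector fields
which preserve the Berezin volume with density $\rho=1+\xi_1\cdots\xi_n$. The
pairing $\int\lambda(X)\rho$ identifies $L^*$ with the 1-forms modulo exact
ones, and hence with the closed 2-forms. A 2-form is a symmetric matrix $B$
over $\La$. Under a change of coordinates $\rho^2\det B$ behaves as a
function, so
\[
C(B)=\int\rho^3\det B
\]
is an $L$-invariant polynomial of degree $n$ on the space of all 2-forms.

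Let $J_X$ be the Jacobian matrix of $X$. The map $X\mapsto dJ_X$ is a
1-cocycle, being the Lie derivative of the flat connection. The supertrace of
its cup square is the familiar 2-cocycle $\Phi$ of Gelfand--Fuks type, with
values in the 2-forms (cf.\ Ref.~\cite{Fu}). Consequently,
\[
\om(X,Y)(B)=\frac{d}{dt}\,C\bigl(B+t\Phi(X,Y)\bigr)\Big|_{t=0}
\]
is a 2-cocycle with values in $S^{n-1}(L)$.

Take $Q=a_{23}^1+a_{31}^2+a_{12}^3\in L$. We have $[Q,Q]=0$, and $Q$ fixes
the even element $B_0=\sum d\xi_i^2$ of $L^*$. So $Q\cdot S(L)$ vanishes at
$B_0$. On the other hand, $\Phi(Q,Q)=c\,(d\xi_1^2+d\xi_2^2+d\xi_3^2)$ with
$c\ne0$, as for the Killing form of $so(3)$. Hence
$\om(Q,Q)(B_0)=3c\int\rho^3\ne0$, and Lemma 2.1 applies.

\hd{4. The algebras $W(3)$, $W(4)$ and $W(5)$}
Write the elements of $L\otimes L$ as $\sum f_{bc}(\xi',\xi)\p'_b\p_c$, so
that the flip exchanges $\xi$ and $\xi'$. This module is coinduced from the
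$(L_0\oplus L_+)$-module $L_{-1}\otimes L$ obtained by putting $\xi'=0$. Hence
the $L_0$-invariant cochains of $L_+$ with values in $L_{-1}\otimes L$ are the
same as the cochains of $L$ relative to $L_{-1}\oplus L_0$ with values in
$L\otimes L$, and they compute $H^*(L,L_0;L\otimes L)$.

We regard an element of $L_{-1}\otimes L$ as a vector field $F_\tau$ depending
linearly on $\tau\in\La^1$, and put $F(\tau,\sigma)=F_\tau(\sigma)$ for
$\sigma\in\La^1$. On arguments from $L_1$ a relative cochain has
$L_{-1}$-invariant values. So a value $F$ corresponds to
$\sum F(\xi_b,\xi_c)(\xi-\xi')\,\p'_b\p_c$, summed over all $b,c$. If $F$ has
degree $k$ in $\xi$, this tensor is supersymmetric if and only if
$F(\sigma,\tau)=(-1)^{k+1}F(\tau,\sigma)$.

For $Q\in L_1$ define $\vartheta\in\La^1$ by $Q(f)=\vartheta f$ for
$f\in\La^{n-1}$. Up to sign it is the divergence of $Q$. Let $\equiv$ denote
equality modulo terms containing $[Q,Q]$, and let $\mathcal E=\sum e_k$. Then
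\[
Q(\vartheta)\equiv0,\qquad [Q,fQ]\equiv Q(f)Q,\qquad
[Q,f\mathcal E]=Q(f)\mathcal E-(-1)^{\deg f}fQ .
\]
The functions $\tau\sigma$ and $Q(\tau\sigma)$ correspond to the vector fields
$\tau\mathcal E$ and $Q(\tau)\mathcal E-\tau Q$.

\st{The cases $n=3,4$.} Put $\kappa(Q)=\vartheta\tau\sigma$ if $n=3$, and
$\kappa(Q)=Q(\tau\sigma)-\vartheta\tau\sigma$ if $n=4$. For $n=4$,
\[
[Q,\kappa(Q)_\tau](\sigma)\equiv
-2Q(\tau)Q(\sigma)+\vartheta\,Q(\tau)\sigma+\vartheta\,\tau Q(\sigma)\equiv0
\]
by the definition of $\vartheta$. So the left hand side is a linear function
of $[Q,Q]$, which we use to define $\kappa$ on $L_2$. All other cocycle
conditions, and all of them if $n=3$, are void because $L_j=0$ for $j\ge n$.
We obtain a 1-cocycle $\kappa$ of $L$ with values in $L\otimes L$. Let $\om$
be the image of its cup square under the module map
\[
L^{\otimes4}\to S^3(L),\qquad A\otimes B\otimes C\otimes D\mapsto A\,[B,C]\,D .
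\]

Take $Q=\xi_1I$. By \eqref{th}, the homology of $Q$ on $L$ is
$sl'\oplus\xi_1sl'$, and its homology on $S^3(L)$ is the supersymmetric cube
of this space. Since $\vartheta=(n-1)\xi_1$ and
$Q(\tau\sigma)=2\xi_1\tau\sigma$, the value $\kappa(Q)$ is a non-zero multiple
of $\xi_1\tau\sigma$. Let $(X_s)$ be an orthonormal basis of $sl'$, with
structure constants $f_{stu}$, and put $\psi_s=\xi_1X_s$. Keeping the terms
which commute with $I$ in both factors, we see that the class of $\kappa(Q)$
is a non-zero multiple of $\sum(\psi_s\otimes X_s-X_s\otimes\psi_s)$. Hence
the class of $\om(Q,Q)$ is a non-zero multiple of
\[
\sum f_{stu}(\psi_s\psi_uX_t-\psi_sX_u\psi_t+X_s\psi_u\psi_t)
=-3\sum f_{stu}X_s\psi_t\psi_u\ne0 .
\]
By Lemma 2.1, $H^2(L,S^3(L))\ne0$.

\st{The case $n=5$.} Put $\om(Q,Q)=\vartheta\,Q(\tau\sigma)$. Then
\[
[Q,\om(Q,Q)_\tau](\sigma)\equiv2\vartheta\,Q(\tau)Q(\sigma)
=2Q\bigl(Q(\tau)Q(\sigma)\bigr)\equiv0 .
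\]
So $\om$ can be defined invariantly on $L_1\times L_2$ in such a way that
\eqref{cyc} holds on $L_1$. The other conditions are again void. The values
on $L_1\times L_1$ are supersymmetric, and we replace $\om$ by its projection
to $S^2(L)$.

A relative 1-cochain $\phi$ with values in $S^2(L)$ maps $L_1$ equivariantly
to the symmetric functions $F$ of degree 3. By Pieri's rule such a map is
unique up to a factor. The coboundary of $\tau\sigma$ is one such map, namely
$Q\mapsto\pm(Q(\tau)\sigma+\tau Q(\sigma))$. Thus $\delta\phi(Q,Q)=0$ whenever
$[Q,Q]=0$. But $Q=a_{12}^3+\xi_4e_5$ satisfies $[Q,Q]=0$ and
$\vartheta\,Q(\xi_3\xi_5)\ne0$. Therefore $H^2(L,L_0;S^2(L))\ne0$.

The $(L_{-1}\oplus L_0)$-invariants of $S^2(L)$ are the multiples of
$\tau\sigma$, so $S^2(L)$ has no non-zero $L$-invariants. By the
Hochschild--Serre sequence, the relative group embeds into $H^2(L,S^2(L))$.

\section{Generators, relations and derivations of $N_x$}

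From now on $L=W(n)$ with $n\ge6$. If $N$ is the nilpotent algebra under
consideration, we put $\s=\{X\in gl'\mid\xi_1X\in N\}$ and $\ft=\s\cap\h$. The
letter $g$ denotes an element of $\ft$, and $E$ denotes a root vector of
$gl'$. To {\it normalize} a cocycle means to subtract a coboundary from it.

\hd{Proposition 4.1}
{\it Assumption a) of Prop.~2.2 holds.}

\pf
We exclude those $x$ for which some $(x_s)_{s\ne k}$ lies in the span of two
integral vectors with entries of modulus at most 2. They form a closed set of
codimension at least $n-3$. For the other $x$, any two independent weights of
$L'$ remain independent on $\ft=K_1$.

The algebra $N_x$ is generated by $N_1$. Indeed, $K_m$ contains an element of
non-zero trace, so \eqref{br} gives $[N_1,N_1]=L_2$. For $j\ge2$ the module
$L'_j$ has no trivial $sl'$-constituent, so the elements
$[\xi_1E,Y]$, $Y\in L'_j$, span $\xi_1L'_j$. These spaces, formed for all
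indices in place of 1, span $L_{j+1}$.

No non-zero element of $L_{-1}\oplus L_0$ commutes with all $a$, which settles
$H^0$. Let $D$ be a 1-cocycle of weight $-\nu$, $|\nu|\ge0$. We must normalize
it to zero on $N_1$.

Suppose that $\nu=0$. Then $Da_{ij}^m=\lambda_{ij}^ma_{ij}^m$. By \eqref{br},
$\lambda_{ij}^m+\lambda_{mk}^l$ depends only on $\{i,j,k\}$ and $l$. In
particular, $\lambda_{ij}^m-\lambda_{ik}^m=\lambda_{mj}^l-\lambda_{mk}^l$, so
this difference is independent of $i$ and $m$. Hence
$\lambda_{ij}^m=\lambda_i+\lambda_j-\lambda'_m$, and $\lambda_m-\lambda'_m$ is
constant. So we can normalize $D$ to vanish on all $a$, and then it vanishes
on all $\xi_i\xi_j\xi_k\p_l$. Now $D(\xi_kh)\in\xi_k\h$ commutes with every
$a$ not involving $k$, and is therefore zero.

If $\nu\ne0$, we may assume that $\nu_1\ge1$. For $X\in\s$ we have
\begin{equation}\label{ab}
\theta_XD(\xi_1X)=0 .
\end{equation}
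If $\nu_1\ge2$, the only possible values of $D$ on $N_1$ are
$D(\xi_1X)=f(X)\p_1$ with $\deg f\le2$. They vanish by \eqref{ab}.

Let $\nu_1=1$ and write $D(\xi_1X)=Z(X)+\chi(X)e_1$. If $\nu'\ne0$, then
\eqref{ab} gives $-\nu'(g)Z(g)=\chi(g)g$. Thus $\chi(g)=\nu'(g)f$ and
$Z(g)=-fg$, and by \eqref{th} we can normalize $D(\xi_1g)$ to zero. Then
$\theta_gD(\xi_1E)=0$ for all $g$. This forces $\chi(E)=0$, and $Z(E)=0$
unless $E$ has weight $\nu'$. In that case $Z(E)$ is diagonal and commutes
with all other root vectors, so it is a multiple of $I$. If $\nu'=0$, then
$\chi=0$ and $Z(E)=c_EE$. For $E$ of weight $\varrho$, Eq.~\eqref{ab} gives
$\varrho(Z(g))=c_E\varrho(g)$. So all $c_E$ are equal, and
$Z(X)=cX+\ell(X)I$. The first term is removed by a multiple of $\p_1$.

In both cases we now have $D(\xi_1X)=\ell(X)I$. The space $\s$ is spanned by
weight vectors $X$ which commute with some $a\in L'_1$; for a root vector we
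take $a$ on other indices. If $\ell(X)\ne0$, then $Da=0$ for reasons of
weight, and $[a,I]=0$ follows. This is false, so $\ell=0$.

It remains to consider $Y=a\in L'_1$ and $Y=\xi_lh$, $l\ne1$. Here $DY=f\p_1$,
where $f$ is a multiple of a monomial of degree at most 2. If $Y=a$ or
$h_1=0$, the $g$ with $[\xi_1g,Y]=0$ form a space of dimension at least 3.
They all satisfy $fg=0$, so $f=0$. If $h_1\ne0$, take $g\in K_{1l}$. Then
$[\xi_1g,Y]$ is a multiple of $[\xi_1g',\xi_lg]$ with $g'_l\ne0$. So $D$
annihilates it, and again $fg=0$ and $f=0$. This proves the proposition.

\medskip
For $y=(y_2,\dots,y_n)\ne0$, let $N(y)$ be the limit of $N_x$ for $x=(t,y)$,
$t\to\infty$. Its first component is
\[
N(y)_1=\xi_1\s\oplus L'_1\oplus\La'^2\p_1,\qquad \s=\ker y\subset gl'.
\]
By semicontinuity, a weight space of the cohomology which vanishes for some
$N(y)$ vanishes for generic $N_x$. For $y=\tr$ we have $\s=sl'$, and $GL'$
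acts on $N(\tr)$. Recall that every simple $GL'$-module has a weight whose
coordinates differ by at most one. We call such weights {\it balanced}.

The next lemma is the analogue for $N_x$ of the quadratic presentation of
$L_+$ (cf.\ Ref.~\cite{CCP}).

\hd{Lemma 4.2}
{\it We have $H^2(N,\C)_{-\mu}=0$ in the following cases:\\
a) $N=N_x$ with $x$ generic, and $|\mu|\ge3$;\\
b) $N=N(\tr)$, $|\mu|=3$ and $\mu_1\ge1$.}

\pf
In a) we may assume that $\mu_1$ is the largest coordinate of $\mu$, and
replace $N_x$ by $N(y)$ with $y$ generic. In b) we may assume that $\mu'$ is
balanced. Only $\mu_1=1,2$ can occur. Let $c$ be a cocycle, and let
$Y,Y'\in L'_+$ have weights $\beta,\beta'$.

Suppose that $\mu_1=2$. The cocycle identity for $\xi_1g,\xi_1g,Y$ reads
$\beta(g)c(\xi_1g,\xi_1Y)=0$, so $c(\xi_1\ft,\xi_1L'_+)=0$. For
$Z\in\s\oplus L'_+$, the identity for $\xi_1g,\xi_1Z,Y$ then gives
$c(\xi_1Z,\xi_1Y)=0$. Thus $c=0$.

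Suppose that $\mu_1=1$. We have
\begin{equation}\label{rel}
c(\xi_1g,[Y,Y'])=\beta(g)c(\xi_1Y,Y')\pm\beta'(g)c(\xi_1Y',Y).
\end{equation}
Let $W\in L'$ be a monomial of weight $\mu'$. For every decomposition
$W=[Y,Y']$, the form $g\mapsto c(\xi_1g,W)$ lies in the span of $\beta$ and
$\mu'$. If $\mu_k=\mu_l=1$, there is a decomposition with $Y=\xi_ke_l$, and so
$\beta=\ep_k$. If $W=\xi_k\xi_le_q$, we also have $W=[\xi_pe_q,a_{kl}^p]$.
These spans intersect in $\C\mu'$. So we can normalize $c(\xi_1g,W)$ to zero.

If $\beta+\beta'=\mu'$, then $\beta\ne\beta'$, and by our assumptions they are
independent on $\ft$. Hence \eqref{rel} gives $c(\xi_1Y,Y')=0$. The identity
for $\xi_1E,Y,Y'$ now gives $c(\xi_1E,W)=0$. Next, the identity for
$\xi_1X,\xi_1X,f\p_1$ reads $c(\xi_1X,X(f)e_1)=0$. Taking first $X=g$ and then
$X=g+E$, we obtain $c(\xi_1\s,fe_1)=0$. So the radical of $c$ contains
$\xi_1\s$ and $L'_+$. Being a subalgebra, it contains $\xi_1L'_+$ as well, and
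$c=0$.

\section{The second cohomology of $W(n)$}

By Lemma 4.2.a, for generic $x$, a 2-cocycle of $N_x$ with values in $L$ is a
coboundary if it vanishes on $N_1\times N_1$. In fact, its component with the
lowest total degree of the arguments is a cocycle for the trivial action, and
these components can be removed one after the other.

A {\it relation} is a sum $r=\sum Y_s\cdot Y'_s$ of symmetric products of
elements of $N_1$ with $\sum[Y_s,Y'_s]=0$. We put
$\om(r)=\sum\om(Y_s,Y'_s)$. If $\om$ vanishes on all relations in a space of
products, a 1-cochain on $L_2$ normalizes it to zero on that space. If
$z\in N_1$ commutes with all $Y_s$ and $Y'_s$, then \eqref{cyc} gives
\begin{equation}\label{test}
[z,\om(r)]+\sum\bigl([Y_s,\om(z,Y'_s)]+[Y'_s,\om(z,Y_s)]\bigr)=0 .
\end{equation}
We call this {\it testing $r$ with $z$}.

\hd{Proposition 5.1}
{\it For generic $x$ we have $H^2(N_x,L)_0=0$.}

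\pf
Let $\om$ be a cocycle of weight zero. Note that $\dim K_J=n-1-|J|$. On
$N_1\times N_1$, the cocycle can be non-zero only on the pairs
\[
(\xi_kh,\xi_lh'),\quad(\xi_kh,a_{ij}^m),\quad(a_{ij}^m,a_{mk}^l),\quad
(\xi_mh,a_{ij}^m),\quad(a_{il}^m,a_{jm}^l).
\]
In an expression $\xi_Jz$, where $\xi_J$ is a monomial, the element $z\in\h$
is understood modulo the $e_k$, $k\in J$.

\st{Step 1: the pairs $(\xi_kh,\xi_lh')$.}
Write $\om(\xi_kh,\xi_lh')=\xi_k\xi_lB_{kl}(h,h')$. Let $h,h'\in K_{kl}$, and
let $a$ not involve $k,l$. If $\al(h)=\al(h')=0$, testing $\xi_kh\cdot\xi_lh'$
with $a$ gives $\al(B_{kl}(h,h'))=0$. By Lemma A.1,
$B_{kl}(h,h')=\ell_{kl}(h)h'-\ell_{lk}(h')h$. The coboundary of
$\xi_kh\mapsto\xi_k\phi_k(h)$ has this form, with
$\ell_{kl}(h)=\phi_k(h)_l$. So we may assume that $B_{kl}=0$ on
$K_{kl}\times K_{kl}$. We are still free to use the cochains with
$\phi_k(h)_l=\lambda_{kl}h_l$.

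Choose $p\in K_k$ and $p'\in K_l$ with $p_l=p'_k=1$. Since $x_k\ne x_l$, the
bracket $[\xi_kp,\xi_lp']$ spans $\xi_k\xi_l\h$ modulo $\xi_k\xi_lK_{kl}$.
Hence the remaining relations among these pairs are
\[
r_{kl}(h)=\xi_kp\cdot\xi_lh+\xi_kh\cdot\xi_lp',\qquad h\in K_{kl}.
\]
Put $\om(r_{kl}(h))=\xi_k\xi_lA_{kl}h$. This does not depend on $p,p'$, and
$A_{lk}=-A_{kl}$. If $h_q=0$, choose $p_q=p'_q=0$ and test with $\xi_qh'$,
$h'\in K_{klq}$. The result is $(A_{kl}h)_q=0$. Therefore
$(A_{kl}h)_q=A_{kl}^qh_q$ with scalars $A^q_{kl}$. By a cochain on $L_2$ we
arrange that $B_{kl}(p,h)=\frac12A_{kl}h$.

Fix $k,l,m$ and $h\in K_{klm}$. Choose $p^k,p^l,p^m\in\ker x$ whose
coordinates with indices $k,l,m$ form the unit matrix. Write
$\om(\xi_kp,\xi_l\xi_mh)=\xi_k\xi_l\xi_m\Omega_k(p)$. Consider the triple
$(\xi_kp^m,\xi_lp^m,\xi_mh)$, and the sum of the triples
$(\xi_kp^l,\xi_lp^m,\xi_mh)$ and $(\xi_kp^m,\xi_lp^k,\xi_mh)$. They read
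\begin{align*}
\tfrac12(A_{lm}+A_{mk})h+\Omega_k(p^m)-\Omega_l(p^m)&=0,\\
\tfrac12(A_{lm}+A_{mk})h+\Omega_k(p^l)-\Omega_l(p^k)&=A_{kl}^m\,h .
\end{align*}
If we add them and sum cyclically over $k,l,m$, the $\Omega$'s cancel, and
\begin{equation}\label{hex}
2(A_{kl}^q+A_{lm}^q+A_{mk}^q)=A_{kl}^m+A_{lm}^k+A_{mk}^l .
\end{equation}
The remaining freedom adds
$\lambda_{kl}-\lambda_{lk}+\lambda_{lq}-\lambda_{kq}$ to $A_{kl}^q$. By
\eqref{hex}, the right hand side of that equation is a 2-cocycle of the
simplex with vertices $1,\dots,n$. So a skew-symmetric $\lambda$ makes it
zero. Then $A_{kl}^q=f_{lq}-f_{kq}$ for some scalars $f_{kq}$, and
$f_{kl}-f_{lk}$ is a 1-cocycle of the simplex. Adding a function of $q$ to
$f_{kq}$, we make $f$ symmetric, and $\lambda=-f$ removes $A$. We may
therefore assume that $\om(\xi_kh,\xi_lh')=0$ identically.

\st{Step 2: the pairs $(\xi_kh,a_{ij}^m)$.}
Fix $m$. For $|J|=2,3$ and $k,m\notin J$ write
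\[
\om(\xi_kh,\xi_J\p_m)=u_{k,J}(h)\,\xi_k\xi_J\p_m,\qquad
\om(\xi_mh,a_{ij}^m)=\xi_i\xi_j\,\eta_{ij}(h).
\]
For $h\in K_{km}$, the product $\xi_mh\cdot a_{ij}^m$ is completed to a
relation by terms from $\xi_iK_{ik}\cdot\xi_jK_{jk}$. Testing it with
$\xi_kh'$, $0\ne h'\in K_{ijkm}$, gives
\[
\eta_{ij}(h)_k\,h'+u_{k,ij}(h')\,\tilde h=0\quad\text{modulo }e_i,e_j,e_k .
\]
Here $\tilde h$ runs through a space of dimension at least 3. Hence
$u_{k,ij}(h')=0$, and then $\eta_{ij}(h)_k=0$. So $u_{k,ij}$ is a unique
combination of $\ep_i,\ep_j,\ep_m$, and for all $h\in K_m$
\begin{equation}\label{eta}
\eta_{ij}(h)_k=\eta_{ij}^k\,h_k\qquad(k\ne i,j,m).
\end{equation}

Put $a=a_{ij}^m$, $u_k=u_{k,ij}$, $u'_k=u_{k,ijl}$, $u_l=u_{l,ij}$ and
$u'_l=u_{l,ijk}$. Write $\om(\xi_k\xi_lz,a)=\gamma(z)\xi_k\xi_la$, where
$\gamma\in\h^*$ vanishes on $e_k$ and $e_l$. For $h\in K_k$ and $h'\in K_l$,
the triple $(\xi_kh,\xi_lh',a)$ reads
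\[
(u'_k-u_k)(h)\,\al(h')-\al(h)\,(u'_l-u_l)(h')
=h_l\,(\gamma-u_l)(h')-(\gamma-u_k)(h)\,h'_k .
\]
The forms $\al,\ep_l$ are independent on $K_k$, and $\al,\ep_k$ are
independent on $K_l$. Comparing both sides, we find scalars $b,c,c',s$ with
\begin{align*}
u_k&=\gamma-c\al-s\ep_l,& u'_k&=u_k+b\al+c'\ep_l&&\text{on }K_k,\\
u_l&=\gamma-c'\al-s\ep_k,& u'_l&=u_l+b\al+c\ep_k&&\text{on }K_l.
\end{align*}
In $\h^*$ the first equation means that
$\gamma-u_k-c\al-s\ep_l=t(x-x_k\ep_k)$. The scalar $t$ is determined by a
sixth coordinate of $\gamma$, so the same $t$ occurs in the equation for
$u_l$. Thus $-s=tx_l=tx_k$, and $s=t=0$. We may now read all four equations
in $\h^*$, with $u_{k,J}$ written uniquely as a combination of the $\ep_q$,
$q\in J\cup\{m\}$.

The forms $u_k,u_l,u'_k$ agree at $e_i+e_m$. Since $u'_k$ is symmetric in
$i,j,l$, this value depends only on $i$ and $m$. Moreover,
$u'_k(e_l+e_m)=u'_l(e_k+e_m)$, so it depends only on $m$; call it $d_m$. If
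$\beta_J$ is the weight of $\xi_J\p_m$, we have shown that
\[
u_{k,J}=\kappa_{k,J}\beta_J+d_m\ep_m,\qquad
\kappa_{l,ij}+\kappa_{k,ijl}=\kappa_{k,ij}+\kappa_{l,ijk}.
\]
Consider the relation $a_{ij}^m\cdot a_{mk}^l-\xi_ip\cdot a_{jk}^l$, with a
suitable $p\in K_{iq}$. Test it with $\xi_qh$, where $h\in K_{iq}$,
$h_j=h_m\ne0$ and $h_j+h_k=h_l$. This gives $d_mh_m=0$, so $d_m=0$.

Regard $\kappa_{k,J}$ as a function on the edges $J\to J\cup\{k\}$ of the
graph of the sets of 2, 3 or 4 indices different from $m$. We have just seen
that it is closed on squares. The squares generate all closed paths: a path
can be pushed down to the sets with 2 and 3 elements, and then cut into
circuits through three 2-element sets with a union of at most four elements.
Hence $\kappa_{k,J}=\lambda_J-\lambda_{J\cup\{k\}}$, which is removed by the
cochain $\xi_J\p_m\mapsto\lambda_J\xi_J\p_m$. Now all $u_{k,J}$ vanish, and
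consequently all $\gamma$ vanish too.

\st{Step 3: the remaining pairs.}
For disjoint $J,J',\{m\},\{l\}$ write
$\om(\xi_J\p_m,\xi_m\xi_{J'}\p_l)=v(J|J')\,\xi_J\xi_{J'}\p_l$. Let $\al,\al'$
be the weights of $a_{ij}^m$ and $a_{mk}^l$. The triple
$(\xi_qh,a_{ij}^m,a_{mk}^l)$ gives
\[
v(ij|k)(\al+\al')=v(ijq|k)\,\al+v(ij|kq)\,\al'\quad\text{on }K_q .
\]
So these three numbers are equal, and their value $v_{ml}$ depends only on $m$
and $l$. The triple $(\xi_mh,a_{ij}^m,a_{kq}^l)$ gives
\[
(\ep_k+\ep_q-\ep_l)(\eta_{ij}(h))=v_{ml}(h_k+h_q-h_l).
\]
By \eqref{eta}, $\eta_{ij}^k=\eta_{ij}^q=\eta_{ij}^l=v_{ml}$. Hence
$v_{ml}=v_m$ is independent of $l$. We subtract the coboundary of
$\xi_J\p_m\mapsto v_m\xi_J\p_m$ ($m\notin J$). This preserves Steps 1 and 2,
and gives $v=0$ and $\eta_{ij}(h)\in\C e_m$. The triple
$(\xi_mh,a_{ij}^m,a_{kq}^m)$ now reads $\eta_{ij}(h)_m+\eta_{kq}(h)_m=0$. Five
indices carry a cycle of five pairs in which consecutive pairs are disjoint.
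Therefore $\eta=0$.

Finally, write $\om(a_{il}^m,a_{jm}^l)=\xi_i\xi_j\zeta$. Complete this product
to a relation by terms from $\xi_iK_{ik}\cdot\xi_jK_{jk}$. Testing with
$\xi_kh$, where $0\ne h\in K_{ijk}$ and $h_l=h_m$, gives $\zeta_k=0$. Since
$v=0$ and $\gamma=0$, the triple $(a_{il}^m,a_{jm}^l,a_{kq}^l)$ gives
$\zeta_l=\zeta_k+\zeta_q=0$. By symmetry $\zeta_m=0$. So $\om$ vanishes on
$N_1\times N_1$, and the proposition is proved.

\hd{Proposition 5.2}
{\it For generic $x$ we have $H^2(N_x,L)_{-\nu}=0$ whenever
$1\le\nu_1\le|\nu|$.}

\pf
On $N_1\times N_1$ a cochain of weight $-\nu$ takes values in $L_j$,
$j=2-|\nu|$. So we may assume that $j\in\{-1,0,1\}$, and then $\nu_1\le2-j$.

Let $\bar C$ be the quotient of $C^*(N,L)_{-\nu}$ in which we keep only the
arguments whose total weight $\mu$ satisfies $|\mu|\le2$, or $|\mu|=3$ and
$\mu_1\ge1$. It suffices to show that $H^2(\bar C)=0$ for generic $N_x$, and
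by semicontinuity we may take $N=N(\tr)$ instead. In view of Lemma 4.2.b, our
task is to normalize a cocycle $\om$ to zero on $N_1\times N_1$, using only
triples with $\mu_1\ge1$. We treat all $\nu$ with given $\nu_1$ and $j$
together. Then $GL'$ acts, and a statement proved for all cocycles and all
$g\in\ft$ extends to all semi-simple $X\in sl'$.

Let $Y,W\in L'_1$, and let $\beta$ denote the weight of $Y$ if $Y$ is a weight
vector. Put
\[
\om_X=\om(\xi_1X,\xi_1X),\quad \psi(X,Y)=\om(\xi_1X,Y),\quad
\psi^*(X,W)=\om'(\xi_1X,\xi_1W).
\]
The triples $(\xi_1X,\xi_1X,\xi_1X)$ and $(\xi_1X,\xi_1X,Y)$ read
\begin{equation}\label{E}
\theta_X\om_X=0,\qquad
\tfrac12[Y,\om_X]+\theta_X\psi(X,Y)+\psi^*(X,[X,Y])=0 .
\end{equation}

\st{Step 1: removal of $\om_X$.}
If $j=-1$, the first equation gives $\om_X=0$.

Let $j=0$ and $\nu_1=1$. Then $\om_X=\xi_1\sum v_l(X)\p_l$. In the second
equation take $X=g$ with $g_l=0$, and $Y=\xi_lh$ with $h_l=0$. Its diagonal
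part gives $v_l(g)h\in\C g$, so $v_l(g)=0$. Thus the vector
$v(X)\in L'_{-1}$ lies in the image of $X$ at a generic point of the reduced
hypersurface $\det X=0$. By Cramer's rule $v(X)=[X,\phi(X)]$ with $\phi$
linear, and this is a coboundary.

Two cases remain. If $j=1$, then $\om_X=\xi_1Z(X)$ with $Z(X)\in gl'$. If
$j=0$ and $\nu_1=2$, then $\om_X=Z(X)+c(X)e_1$ with $[X,Z]=cX$, so that $c=0$
and $Z$ commutes with $X$. In both cases take $X=g$ and $Y=a$ with $\al(g)=0$.
The coefficient of $\xi_1a$, respectively $a$, in \eqref{E} shows that $\al$
annihilates the diagonal part of $Z(g)$. By Lemma A.1 this part is a multiple
of $g$. By Lemma A.2, $Z(X)=\ell(X)X+[X,\phi(X)]$ with linear $\ell$ and
$\phi$, and the last term is zero if $Z$ commutes with $X$. By \eqref{th} this
is a coboundary. From now on $\om_X=0$.

\st{Step 2: removal of $\psi$.}
A term $\psi(X,Y)=T([X,Y])$ is removed by a cochain on $\xi_1L'_1$. By Lemma
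A.3, $\psi$ has this form if all cocycles under consideration satisfy
$\psi(g,Y)=0$ whenever $Y$ is a monomial and $\beta(g)=0$. For such $g$ and
$Y$, Eq.~\eqref{E} and the triple $(\xi_1g,Y,Y)$ give
\begin{equation}\label{com}
\theta_g\psi(g,Y)=0,\qquad [Y,\psi(g,Y)]\in\theta_g(\La'\p_1).
\end{equation}
We may take $g$ generic in $\ker\beta$. If $\nu_1\ge2$, the first equation
gives $\psi(g,Y)=0$. So let $\nu_1=1$.

If $j=-1$, the first equation leaves only $\psi(g,\xi_le_q)=c\,\p_l$. The
second gives $ce_q\in\C g$, so $c=0$.

Let $j=0$. A generic $X$ acts invertibly on $L'_1$, so $\psi^*(X,W)$ lies in
the image of $\theta_X$. By Lemma A.2, $\psi^*(X,W)=-\theta_XT(W)$ with $T$
independent of $X$. After removing $T([X,Y])$ we have $\theta_X\psi(X,Y)=0$.
As in the proof of Prop.~4.1, this means that $\psi(X,Y)=f(Y)X+b(X,Y)I$. The
cochain $Y\mapsto f(Y)\p_1$ removes the first term. Then \eqref{com} gives
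$b(g,Y)Y\in\La'^1g$, so $b(g,Y)=0$, and Lemma A.3 applies.

Let $j=1$. The cocycles for which $\psi$ can be removed form a $GL'$-submodule,
so we may assume that $\nu'=0$. Write $\psi(g,Y)=Z(g,Y)+\chi(g,Y)e_1$. By
\eqref{E}, $\chi(g,Y)$ is divisible by $\beta(g)$, and
\begin{equation}\label{star}
\psi^*(g,Y)\in-\xi_1Z(g,Y)+\xi_1\La'^1g .
\end{equation}
For $g_l=0$ write $Z(g,\xi_lh)=\xi_lB(g,h)$. Let $a$ not involve $1,l$. If
$\al(g)=\al(h)=0$, testing $\xi_1g\cdot\xi_lh$ with $a$ gives
$\al(B(g,h))=0$. By Lemma A.1, $B(g,h)=f_l(h)g+\ell_l(g)h$. The cochain
$\xi_lh\mapsto f_l(h)\xi_l\p_1$ removes the first term. So for every weight
$\beta$ of $L'_1$ there is a linear form $\ell_\beta$ on
$\ker\beta\subset\ft$, with $\psi(g,Y)=\ell_\beta(g)Y$ on $\ker\beta$.

Let $E$ have weight $\varrho$. Polarizing \eqref{E}, we obtain
\begin{equation}\label{pol}
\theta_g\psi(E,Y)+\theta_E\psi(g,Y)+\psi^*(g,[E,Y])+\beta(g)\psi^*(E,Y)=0 .
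\end{equation}
If $\beta(g)=\varrho(g)=0$, this and \eqref{star} give
$(\ell_\beta-\ell_{\beta+\varrho})(g)\,[E,Y]\in\La'^1g$. Take $Y=\xi_le_q$.
The choice $E=\xi_k\p_l$ shows that the forms $\ell_{\ep_l}$ agree on the
pairwise intersections of their domains. So they are the restrictions of one
form $\ell$ on $\ft$, which is removed by the cochain
$\xi_1g\mapsto\ell(g)I$. The choice $E=\xi_q\p_m$ now shows that $\ell_\al$,
$\al=\ep_l+\ep_q-\ep_m$, vanishes where $g_l=0$. Likewise it vanishes where
$g_q=0$, so $\ell_\al=0$.

Thus $\psi(g,Y)=\beta(g)T(Y)$, and we normalize it to zero. Then
$\psi^*(g,\cdot\,)=0$, and \eqref{pol} gives $\theta_g\psi(E,Y)=0$ for all
$g\in\ker\beta$. Distinct weights of $L'_1$ are not proportional on $\ft$, and
$\dim\ker\beta\ge3$. So \eqref{th} gives $\psi(E,Y)=0$. None of the
normalizations in this step changes $\om_X$.

\st{Step 3: the remaining pairs.}
Nothing is left if $\nu_1\ge2$. For $\nu_1=1$ we still have to treat
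$L'_1\times L'_1$ and $\xi_1sl'\times\La'^2\p_1$. There $\om$ takes values in
$\La'^{\,j+1}\p_1$.

For $L'_1\times L'_1$ we may assume that $\nu'$ is balanced, that is, equal to
$0$, $\ep_2$ or $\ep_2+\ep_3$. A non-zero value $f\p_1$ can then occur only on
products of weight $\ep_k+\ep_l$, where $k=l$ is allowed, and $f$ involves
only $\xi_k$ and $\xi_l$. These products are $\xi_kh\cdot\xi_lh'$,
$\xi_ph\cdot a_{kl}^p$ and $a_{kp}^q\cdot a_{lq}^p$. Each product of the last
two kinds is completed to a relation by products of the first kind. So the
relations are spanned by ones whose factors commute with $\xi_1g$ as soon as
$g_k=g_l=0$ and at most one further linear condition holds. Such a $g\ne0$
exists, because $n\ge6$. Testing with $\xi_1g$ gives $fg=0$, so $f=0$. We may
therefore assume that $\om=0$ on $L'_1\times L'_1$.

Finally, let $f=\xi_k\xi_l$ and $g_k+g_l=g_p=0$. The triple
$(\xi_1g,\xi_pg,a_{kl}^p)$ gives $\om'(\xi_1g,fg)=0$. The triple
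$(\xi_1g,\xi_1g,f\p_1)$ then gives $\theta_g\om(\xi_1g,f\p_1)=0$. A generic
such $g$ has rank at least 4, so $\om(\xi_1g,f\p_1)=0$. Varying $p$, we obtain
this for all $g$ with $g(f)=0$. By Lemma A.3, $\om(\xi_1X,f\p_1)=T(X(f))$,
which is removed by a cochain on $\La'^2e_1$. The proposition is proved.

\medskip\noindent
Proof of Theorem 1.1\\
Let $L=W(n)$, $n\ge6$. A non-zero $\nu$ as in Prop.~2.2.b has a positive
coordinate, which we may take to be $\nu_1$. So Props.~4.1, 5.1 and 5.2 verify
the assumptions of Prop.~2.2, and $H^i(L,S^d(L))=0$ for $i\le2$ and $d\ge1$.
Since $L$ is perfect, $H^1(L,\C)=0$. Every class in $H^2(L,\C)$ contains an
$L_0$-invariant cocycle. This vanishes on $L_0\times L_0$, because the
invariant bilinear forms on $gl(n)$ are symmetric. Its only other component is
on $L_{-1}\times L_1$, where it is a multiple of the coboundary of the trace
on $L_0$. Hence
\[
H^1(L,U(L))=H^2(L,U(L))=0 .
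\]
For $W(2)$, the vanishing of $H^2(L,U(L))$ is proved in Sec.~V of
Ref.~\cite{SZ}. All the other algebras were treated in Sec.~III.

\section{Discussion}

The theorem of Scheunert and Zhang extends along the series $W(n)$, with the
three exceptions $n=3,4,5$, and to no other strange or Cartan type algebra.
The group $H^2(L,U(L))$ is the second Hochschild cohomology of $U(L)$ (see
Refs.~\cite{SZ,SuZ}), so $U(W(n))$ has no non-trivial formal deformations for
$n\ge6$. For these $n$ all its superderivations are inner as well. In this
respect $W(n)$ is closer to a semi-simple Lie algebra than $sl(1|2)$ is, since
$H^1(L,U(L))\ne0$ for the latter \cite{SZ}.

The classes constructed for $S(n)$ and $spe(n)$ have the parity of $n$, and
all the others are even. We have not decided which of the new classes can be
integrated to formal deformations. The basic classical algebras of type II lie
outside the scope of this paper.

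\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix}
\section{Three auxiliary lemmas}

\hd{Lemma A.1}
{\it Let $r\ge4$, and let $H\subset\C^r$ be either the hyperplane of trace
zero or a generic hyperplane. Let $B$ be a bilinear map from $H\times H$, or
from $H\times\C^r$, to $\C^r$. Suppose that for every $\al=\ep_i+\ep_j-\ep_m$,
the equations $\al(h)=\al(h')=0$ imply $\al(B(h,h'))=0$. Then
$B(h,h')=\ell(h)h'+\ell'(h')h$ with linear forms $\ell,\ell'$.}

\pf
Consider first $H\times H$. By semicontinuity we may take the hyperplane of
trace zero. The symmetric and the skew-symmetric part can be treated
separately.

Put $q(h)=B(h,h)$. Using $\al=\ep_i\pm(\ep_j-\ep_m)$, we see that $q_i$ and
$q_j-q_m$ vanish where $h_i=0$ and $h_j=h_m$. So $q_i$ vanishes on at least
three hyperplanes of $\{h_i=0\}$, and $q_i=h_i\ell_i$. Then $\ell_j-\ell_m$
vanishes on at least two hyperplanes of $\{h_j=h_m\}$, so it equals
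$c_{jm}(h_j-h_m)$. By additivity all $c_{jm}$ are equal, and
$q_i=\ell(h)h_i+ch_i^2$. The hypothesis forces $c=0$.

Let $B$ be skew-symmetric. The map $\al\mapsto\al\wedge(\al\circ B)$ from
$(\C^r)^*$ to $\bigwedge^3H^*$ is quadratic. It vanishes at all
$\ep_i+\ep_j-\ep_m$ and at $\sum\ep_i$. A quadratic form vanishing at the
former points is a multiple of $3(\sum\al_i)^2-\sum\al_i^2$, which does not
vanish at the latter. So the map is zero, and $B(h,h')$ lies in the span of
$h$ and $h'$. Then $B(h,\cdot\,)$ induces a scalar $\ell(h)$ on $H/\C h$,
which is linear in $h$, being proportional to a trace. It follows that
$B(h,h')=\ell(h)h'-\ell(h')h$.

On $H\times\C^r$ we may now assume that $B(h,h')=\tr(h')Mh$. Then
$\al(Mh)=0$ whenever $\al(h)=0$. The case already proved, applied to
$\ell(h')Mh$ with any $\ell\ne0$, shows that $M$ is a scalar.

\medskip
In the next two lemmas $sl'=sl(n-1)$ with $n\ge6$. We use the following
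theorem of Dixmier \cite{Di}: a polynomial vector field on a complex
semi-simple Lie algebra which annihilates all invariant polynomials has the
form $X\mapsto[X,\phi(X)]$, with $\phi$ polynomial.

\hd{Lemma A.2}
{\it Let $Z:sl'\to gl'$ be a homogeneous polynomial map of degree $d$, with
$Z(X)\in\C X+[X,gl']$ for generic $X$. Then $Z(X)=\ell(X)X+[X,\phi(X)]$, where
$\ell$ and $\phi$ are polynomial and homogeneous of degree $d-1$.}

\pf
There is a rational function $\ell$ with $\tr(X^kZ(X))=\ell(X)\tr X^{k+1}$ for
all $k\ge0$. It is a polynomial, because $\tr X^2$ and $\tr X^3$ are coprime.
Now apply Dixmier's theorem to $Z(X)-\ell(X)X$.

\hd{Lemma A.3}
{\it Let $M$ be $L'_1$ or $\La'^2$, and let $\psi$ be a bilinear map on
$sl'\times M$. Suppose that $\psi(X,Y)=0$ whenever $X$ is semi-simple and
$X\cdot Y=0$. Then $\psi(X,Y)=T(X\cdot Y)$ with a linear map $T$.}

\pf
No weight of $M$ is a multiple of a root. So $X$ acts invertibly on $M$ at a
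generic point of $sl'$, and also at a generic point of the discriminant
hypersurface. Consider the rational function $T_X(W)=\psi(X,X^{-1}\cdot W)$,
which has degree zero in $X$. On a Cartan subalgebra, and for $W$ of weight
$\beta$, it equals $\psi(X,W)/\beta(X)$, which is constant by hypothesis. So
$T_X$ depends only on the Cartan subalgebra through $X$, and it is regular at
all regular semi-simple points. Hence it has no poles in codimension one, and
is therefore constant.

\begin{thebibliography}{99}
\bibitem{Ge} M. Gerstenhaber, On the deformation of rings and algebras,
Ann. of Math. 79 (1964), 59--103.
\bibitem{SZ} M. Scheunert and R.B. Zhang, Cohomology of Lie superalgebras and
of their generalizations, J. Math. Phys. 39 (1998), 5024--5061; q-alg/9701037.
\bibitem{SZ2} M. Scheunert and R.B. Zhang, The second cohomology of $sl(m|1)$
with coefficients in its enveloping algebra is trivial, Lett. Math. Phys. 47
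(1999), 33--48.
\bibitem{SuZ} Y. Su and R.B. Zhang, Cohomology of Lie superalgebras
$sl_{m|n}$ and $osp_{2|2n}$, Proc. London Math. Soc. 94 (2007), 91--136;
math/0402419.
\bibitem{Ka} V.G. Kac, Lie superalgebras, Adv. Math. 26 (1977), 8--96.
\bibitem{Fu} D.B. Fuks, Cohomology of Infinite-Dimensional Lie Algebras,
Consultants Bureau, New York, 1986.
\bibitem{Le} D. Leites, On odd parameters in geometry, arXiv:2210.17096.
\bibitem{Sh} N. Shomron, Blocks of Lie superalgebras of type $W(n)$,
J. Algebra 251 (2002), 739--750.
\bibitem{DS} M. Duflo and V. Serganova, On associated variety for Lie
superalgebras, math/0507198.
\bibitem{HS} G. Hochschild and J.-P. Serre, Cohomology of Lie algebras,
Ann. of Math. 57 (1953), 591--603.
\bibitem{Se} A. Sergeev, An analog of the classical invariant theory for Lie
superalgebras I, II, Michigan Math. J. 49 (2001); math/9810113, math/9904079.
\bibitem{CCP} L. Carbone, M. Cederwall and J. Palmkvist, Generators and
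relations for Lie superalgebras of Cartan type, arXiv:1802.05767.
\bibitem{Di} J. Dixmier, Champs de vecteurs adjoints sur les groupes et
alg\`ebres de Lie semi-simples, J. Reine Angew. Math. 309 (1979), 183--190.
\end{thebibliography}
\end{document}
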